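\documentclass[a4paper, 11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CD}{\operatorname{CD}}
\newcommand{\Diam}{\operatorname{Diam}}
\newcommand{\eps}{\varepsilon}

\title{A direct proof of the upper semicontinuity of the Ahlfors regular conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavallucci showed that the Ahlfors regular conformal dimension is upper semicontinuous along Gromov-Hausdorff convergent sequences of uniformly perfect, uniformly quasi-selfsimilar spaces. We give a short proof that starts from the definitions. An Ahlfors regular metric on the limit yields, on each nearby space, one weight per scale with Lipschitz logarithm. The products of these weights define the required metric and measure. No theorem on combinatorial modulus is used, and neither are hyperbolic fillings or ultralimits.
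\end{abstract}

\tableofcontents

\section{Introduction}

Two metrics $d,d'$ on a set $X$ are \emph{quasisymmetrically equivalent} \cite{TV80} when they induce the same topology and some increasing homeomorphism $\eta$ of $[0,+\infty)$ satisfies
\[
\frac{d'(x,y)}{d'(x,z)}\le \eta\left(\frac{d(x,y)}{d(x,z)}\right)\qquad\text{for all } x,y,z\in X,\ z\neq x .
\]
A compact metric space is \emph{Ahlfors $s$-regular} when it carries a Borel measure $\mu$ with $A^{-1}\rho^s\le\mu(B(x,\rho))\le A\rho^s$ for some constant $A$, all points $x$ and all $0<\rho\le\Diam(X)$. Its Hausdorff dimension is then $s$. The \emph{Ahlfors regular conformal dimension} is
\[
\CD(X,d)=\inf\{s\ge0 : \text{some Ahlfors $s$-regular metric is quasisymmetrically equivalent to } d\},
\]
with $\inf\emptyset=+\infty$. We consider this invariant on the following class of spaces.

\begin{defin}\label{def-qss}
Given $L_0\ge1$ and $\rho_0>0$, a compact metric space $(X,d)$ is \emph{$(L_0,\rho_0)$-quasi-selfsimilar} (q.s.s.) if, whenever $x\in X$ and $0<\rho\le\rho_0$, the rescaled ball $(B(x,\rho),\frac{\rho_0}{\rho}d)$ has an $L_0$-biLipschitz embedding $\Phi$ into $X$ whose image contains $B(\Phi(x),\rho_0/L_0)$.
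\end{defin}

\noindent Our aim is a simpler proof of the main theorem of \cite{Cav25}.

\begin{theorem}[Cavallucci]\label{thm-main}
If compact, $a_0$-uniformly perfect, $(L_0,\rho_0)$-q.s.s.\ spaces $(X_n,d_n)$ converge to $(X_\infty,d_\infty)$ in the Gromov-Hausdorff sense, then
\[
\limsup_{n\to+\infty}\CD(X_n,d_n)\le \CD(X_\infty,d_\infty).
\]
\end{theorem}

The proof in \cite{Cav25} rests on two results of Carrasco Piaggio \cite{Pia11,Pia13}. One identifies $\CD$ with the critical exponent of the combinatorial modulus; it was also found by Keith and Kleiner in unpublished work. The other is a submultiplicative inequality for that modulus, see also \cite{BK13}. To these, \cite{Cav25} adds comparisons between moduli with different parameters, a reduction to finitely many scales and a passage to ultralimits.

We use none of this. Instead we construct the metric on $X_n$, and for that it is enough to know that the balls of $X_n$ look roughly like subsets of $X_\infty$.

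\begin{defin}\label{def-model}
Let $(X,d)$ and $(Y,d_Y)$ be compact, $L\ge1$ and $\delta>0$. We call $X$ \emph{$(L,\delta)$-modelled on $Y$} if for all $x\in X$ and $0<r\le\Diam(X)$ there is a map $f\colon B(x,3r)\to Y$, called a \emph{chart}, such that
\begin{equation}\label{eq-chart}
\frac1L\cdot\frac{d(u,v)}{r}-\delta\le d_Y(f(u),f(v))\le L\cdot\frac{d(u,v)}{r}+\delta\qquad\text{for all }u,v\in B(x,3r).
\end{equation}
\end{defin}

\begin{theorem}\label{thm-model}
Let $Y$ be a compact metric space, $p>\CD(Y)$, $L\ge1$ and $0<a_0<1$. There is $\delta>0$ such that every compact, $a_0$-uniformly perfect space $(X,d)$ which is $(L,\delta)$-modelled on $Y$ has an Ahlfors $p$-regular metric quasisymmetrically equivalent to $d$.
\end{theorem}

\noindent Theorem~\ref{thm-main} follows in a few lines. The continuity result for limit sets of groups in \cite{Cav25} has a separate proof and is not discussed here.

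The general plan of the construction is known. One multiplies weights along a geometric sequence of scales, raises them at the centres of balls so that mass is conserved, and minimizes over chains. This is the plan of \cite{Pia13}, which builds on Keith and Laakso \cite{KL04}. Other accounts, including simplified ones, are \cite{Kig18,Sha22,Mur22,ESS25}, and there are recent variants in \cite{MT26,QW26}. The passage from a regular metric to weights with small $p$-sum is also standard, see \cite[Section~3]{ESS25}.

The delicate point of this plan is that nearby balls with different ancestors must receive comparable products. It is usually handled by correcting the products generation after generation, after which the other properties must be recovered; see \cite[Section~4]{ESS25} or \cite[Section~2]{QW26}. We avoid these corrections. Our weights are functions on $X$ itself, and the logarithm of each one is made Lipschitz at its own scale by McShane's formula \cite{McS34}. The Lipschitz constants form a geometric progression, so the products are automatically comparable at nearby points, with a constant independent of the ratio between scales. The lower bound for chains then becomes a short induction in the style of Frink \cite{Fri37}. We have not found this shortcut in the works above.

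\section{Preliminaries}

We write $B(x,\rho)$ for open balls and $\overline B(x,\rho)$ for closed ones. A set is \emph{$s$-separated} if its distinct points are at distance at least $s$. In a compact space such a set is finite, and if it is maximal then every point is at distance less than $s$ from it. A space $X$ is \emph{$a_0$-uniformly perfect}, where $0<a_0<1$, if for all $x\in X$ and $0<\rho<\Diam(X)$ some $y$ satisfies $a_0\rho\le d(x,y)\le\rho$. We need two elementary counts of separated sets.

\subsection{Ahlfors regular spaces}

\begin{lemma}\label{lem-regular}
If $(Y,\theta)$ is compact and Ahlfors $q$-regular, there is $M$ such that, for $0<t\le1$, every $t$-separated subset has at most $Mt^{-q}$ points.
\end{lemma}

\begin{proof}
If the subset has at least two points then $t\le\Diam(Y)$. The balls of radius $t/2$ around its points are disjoint and have measure at least $A^{-1}(t/2)^q$, while $Y$ has finite measure.
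\end{proof}

\subsection{Modelled spaces}

\begin{lemma}\label{lem-count}
Let $X$ be $(L,\delta)$-modelled on $Y$, with $\delta\le\frac1{2L}$, and let $S\subseteq X$ be $s$-separated. For all $z\in X$, $t\ge1$ and $p>0$ we have
\[
\#\big(S\cap\overline B(z,ts)\big)\le(6t)^\beta
\qquad\text{and}\qquad
\sum_{x\in S}2^{-p\,d(x,z)/s}\le K,
\]
where $\beta$ depends only on $Y,L$, and $K$ only on $Y,L,p$.
\end{lemma}

\begin{proof}
Let $3^\beta$ be the largest cardinality of a $\frac1{2L}$-separated subset of $Y$. A chart sends an $r$-separated subset of $B(x,3r)$ injectively onto such a set. Hence every open ball of radius $3r$ is covered by $3^\beta$ open balls of radius $r$; this is trivial if $r>\Diam(X)$. By iteration $B(z,3^js/2)$ is covered by $3^{j\beta}$ open balls of radius $s/2$, each containing at most one point of $S$. Choosing $j$ with $2t<3^j\le6t$ gives the first bound. The second follows with $K=\sum_{j\ge1}(6j)^\beta2^{-p(j-1)}$.
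\end{proof}

\section{Weights at a single scale}

From here until the end of the proof of Theorem~\ref{thm-model} we fix $Y,p,L,a_0$ as in its statement. A small number $\eps$, chosen in the next proposition, will be the ratio between consecutive scales. An \emph{$r$-crossing} is a sequence of points $y_0,\dots,y_m$ such that
\[
d(y_j,y_{j+1})\le2\eps r\ \text{ and }\ d(y_0,y_j)<\frac r2\ \text{ for all } j<m,\qquad d(y_0,y_m)\ge\frac r2 .
\]

\begin{prop}\label{prop-weight}
There is $0<\eps\le a_0/4$ with the following property, where $\delta=\frac{\eps}{2L}$ and $c=2^{-1/(2\eps)}$. If $X$ is $(L,\delta)$-modelled on $Y$ and $0<r\le\Diam(X)$, then there is $w\colon X\to[c,\frac14]$ such that:
\begin{itemize}
\item[\textup{(W1)}] $\log_2w$ is $\frac1{\eps r}$-Lipschitz;
\item[\textup{(W2)}] $\sum_{j<m}w(y_j)\ge2$ for every $r$-crossing $y_0,\dots,y_m$;
\item[\textup{(W3)}] $\sum_{x\in S}w(x)^p\le4^{-p}$ for every $\eps r$-separated subset $S$ of a ball $\overline B(x_0,r)$.
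\end{itemize}
\end{prop}

\begin{proof}
Choose $q<p$ and an Ahlfors $q$-regular metric $\theta$ on $Y$ quasisymmetrically equivalent to $d_Y$, with distortion function $\eta$. By compactness we may multiply $\theta$ by a constant so that
\begin{equation}\label{eq-normal}
d_Y(y,y')\ge\tfrac1{4L}\quad\Longrightarrow\quad\theta(y,y')\ge8 .
\end{equation}
Let $M$ be given by Lemma~\ref{lem-regular}, and put $H=\max\{1,\eta(8L^2)\}$. By uniform continuity, the number
\[
\omega(\eps)=\sup\{\theta(y,y'):d_Y(y,y')\le4L\eps\}
\]
tends to $0$ with $\eps$. We consider only $\eps\le a_0/4<1/4$ such that $\omega(\eps)\le1$.

Take a maximal $r$-separated set $V$ and a maximal $\eps r$-separated set $Z$ in $X$. For $b\in V$ fix a chart $f_b\colon B(b,3r)\to Y$ and let $Z_b=Z\cap B(b,2r)$. For $z\in Z_b$ we have $\overline B(z,3\eps r)\subseteq B(b,3r)$, so we can set
\[
g_b(z)=\sup\{\theta(f_b(z),f_b(u)):d(z,u)\le3\eps r\}.
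\]
For these $u$, \eqref{eq-chart} gives $d_Y(f_b(z),f_b(u))\le4L\eps$. Thus $g_b(z)\le\omega(\eps)\le 1$. Define
\begin{equation}\label{eq-w}
w(x)=\max\Big\{c,\ \max_{b\in V,\ z\in Z_b}g_b(z)\,2^{-d(x,z)/(\eps r)}\Big\}.
\end{equation}
Then $w\ge c$. Moreover (W1) holds, since a maximum of $\frac1{\eps r}$-Lipschitz functions is $\frac1{\eps r}$-Lipschitz.

\medskip\noindent\textbf{Proof of (W2).} Pick $b\in V$ with $d(b,y_0)<r$ and, for $j<m$, pick $z_j\in Z$ with $d(z_j,y_j)<\eps r$. Then $z_j\in Z_b$ and $y_j,y_{j+1}\in\overline B(z_j,3\eps r)$, so
\[
\theta(f_b(y_j),f_b(y_{j+1}))\le2g_b(z_j)\le4w(y_j).
\]
On the other hand $d_Y(f_b(y_0),f_b(y_m))\ge\frac1{2L}-\delta\ge\frac1{4L}$. By \eqref{eq-normal} and the triangle inequality, $8\le4\sum_{j<m}w(y_j)$.

\medskip\noindent\textbf{Proof of (W3).} Distinct points $z,z'\in Z_b$ satisfy $d_Y(f_b(z),f_b(z'))\ge\frac\eps{2L}$, so quasisymmetry gives $g_b(z)\le H\,\theta(f_b(z),f_b(z'))$. Hence, for $0<t\le1$, the chart $f_b$ maps $\{z\in Z_b:g_b(z)\ge t\}$ injectively onto a $\frac tH$-separated subset of $(Y,\theta)$. By Lemma~\ref{lem-regular},
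\[
\sum_{z\in Z_b}g_b(z)^p\le\int_0^{\omega(\eps)}p\,t^{p-1}M\Big(\frac Ht\Big)^q dt=\frac{pMH^q}{p-q}\,\omega(\eps)^{p-q}=:\tau(\eps).
\]
Let $S$ be as in (W3) and let $x\in S$. If $d(b,x_0)>4r$ then $d(x,z)>r$ for all $z\in Z_b$, and the corresponding terms of \eqref{eq-w} are less than $c$. Only the points of $V'=V\cap\overline B(x_0,4r)$ matter, and Lemma~\ref{lem-count} gives
\begin{align*}
\sum_{x\in S}w(x)^p&\le c^p\,\#S+\sum_{b\in V'}\sum_{z\in Z_b}g_b(z)^p\sum_{x\in S}2^{-p\,d(x,z)/(\eps r)}\\
&\le2^{-p/(2\eps)}(6/\eps)^\beta+24^\beta K\,\tau(\eps).
\end{align*}
The last expression does not depend on $X$, $r$ or $S$, and it tends to $0$ with $\eps$. We fix $\eps$ so that it is at most $4^{-p}$. Applying (W3) to single points gives $w\le\frac14$.
\end{proof}

\section{Weights at all scales}\label{sec-all}

Let $\eps,\delta,c$ be as in Proposition~\ref{prop-weight}. In this section $X$ is compact, $a_0$-uniformly perfect and $(L,\delta)$-modelled on $Y$, and $\Diam(X)=1$. We multiply the weights of the scales $r_k=\eps^k$, $k\ge0$, and use the products to define a metric.

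Choose maximal $r_k$-separated sets $Z_k$ with $Z_0\subseteq Z_1\subseteq\cdots$. To each $z\in Z_{k+1}$ assign a nearest point $b\in Z_k$, and call $z$ a \emph{child} of $b$. Let $C_k(b)$ be the set of children of $b$. Then $b\in C_k(b)\subseteq B(b,r_k)$, and
\begin{equation}\label{eq-far}
d(z,b')\ge r_k/2\qquad\text{for all } z\in C_k(b),\ b'\in Z_k\setminus\{b\},
\end{equation}
because $r_k\le d(b,b')\le2d(z,b')$.

Each $b\in Z_k$ has a child other than itself. Indeed, uniform perfectness gives $y$ with $r_{k+1}\le a_0r_k/4\le d(b,y)\le r_k/4$. A point $z\in Z_{k+1}$ with $d(z,y)<r_{k+1}$ satisfies $0<d(z,b)<r_k/2$, so by \eqref{eq-far} it can only be a child of $b$.

Finally, fix $\lambda\in[\frac14,1)$ with $\lambda^p+(c/4)^p\ge1$.

\begin{lemma}\label{lem-product}
There are functions $\pi_k\colon X\to(0,1]$, with $\pi_0=1$, such that for every $k\ge0$:
\begin{itemize}
\item[\textup{(P1)}] $c\,\pi_k\le\pi_{k+1}\le\lambda\,\pi_k$;
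\item[\textup{(P2)}] $\pi_k(x)\le4^{d(x,y)/r_k}\,\pi_k(y)$ for all $x,y\in X$;
\item[\textup{(P3)}] $\sum_{j<m}\pi_{k+1}(y_j)\ge\pi_k(y_0)$ for every $r_k$-crossing $y_0,\dots,y_m$;
\item[\textup{(P4)}] $\sum_{z\in C_k(b)}\pi_{k+1}(z)^p=\pi_k(b)^p$ for every $b\in Z_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\pi_k$ is defined and satisfies (P2), that is, $\log_2\pi_k$ is $\frac2{r_k}$-Lipschitz. Let $w$ be the weight of Proposition~\ref{prop-weight} for $r=r_k$. For numbers $t_b\in[0,\lambda]$ to be chosen, put
\[
\pi_{k+1}(x)=\pi_k(x)\cdot\max\Big\{w(x),\ \max_{b\in Z_k}t_b\,2^{-d(x,b)/r_{k+1}}\Big\}.
\]
Property (P1) is clear. By (W1), $\log_2\pi_{k+1}$ is Lipschitz with constant $\frac2{r_k}+\frac1{r_{k+1}}\le\frac2{r_{k+1}}$, which is (P2) for $k+1$. Along an $r_k$-crossing we have $\pi_k(y_j)\ge\pi_k(y_0)/2$ for $j<m$, so (W2) gives (P3).

It remains to arrange (P4). By \eqref{eq-far}, at a child $z$ of $b$ the terms with $b'\ne b$ are at most $2^{-1/(2\eps)}=c\le w(z)$. So the left side of (P4) is a continuous function $F_b(t_b)$ of $t_b$ alone. On $C_k(b)$ we have $\frac14\pi_k(b)\le\pi_k\le4\pi_k(b)$, and therefore $F_b(0)\le\pi_k(b)^p$ by (W3). Keeping only $b$ and one other child, we get
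\[
F_b(\lambda)\ge\big(\lambda^p+(c/4)^p\big)\pi_k(b)^p\ge\pi_k(b)^p.
\]
The intermediate value theorem provides $t_b$.
\end{proof}

The number $\pi_k(x)$ is meant to be the new radius of $\overline B(x,r_k)$. The next lemma makes this precise.

\begin{lemma}\label{lem-metric}
There is a metric $d'\le1$ on $X$ such that for all $x,y\in X$ and $k\ge0$:
\begin{itemize}
\item[\textup{(a)}] if $d(x,y)\le r_k$ then $d'(x,y)\le4\pi_k(x)$;
\item[\textup{(b)}] if $d(x,y)>r_k$ then $d'(x,y)\ge\frac14\pi_k(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The \emph{level} of a pair $x\neq y$ is the integer $l\ge0$ with $r_{l+1}<d(x,y)\le r_l$, and its \emph{cost} is $\max\{\pi_l(x),\pi_l(y)\}$. The cost of a chain $x_0,\dots,x_N$, with consecutive points distinct, is the sum of the costs of its $N$ steps. Let $d'(x,y)$ be the infimum of the costs of the chains from $x$ to $y$, with $d'(x,x)=0$. This is a pseudometric. Chains of one step give $d'\le1$ and, by (P1) and (P2), property (a).

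For (b), which also shows that $d'$ is a metric, we prove that
\begin{center}
\emph{a chain $x_0,\dots,x_N$ with $d(x_0,x_N)>r_k$ costs at least $\frac14\pi_k(x_0)$.}
\end{center}
We use induction on $N$, for all $k$ at once. After shortening the chain, we may assume that $x_0,\dots,x_{N-1}\in\overline B(x_0,r_k)$.

Suppose that $d(x_i,x_{i+1})>r_{k+1}$ for some $i$, as is the case when $N=1$. This step has level at most $k$, so it alone costs at least $\pi_k(x_i)\ge\frac14\pi_k(x_0)$.

Suppose instead that all steps have length at most $r_{k+1}$, and put $y_0=x_0$. As long as $d(y_0,y_j)<r_k/2$, let $y_{j+1}$ be the first later point of the chain at distance more than $r_{k+1}$ from $y_j$. It exists because $d(y_j,x_N)>r_k/2>r_{k+1}$, and it satisfies $d(y_j,y_{j+1})\le2r_{k+1}$. The process ends with an $r_k$-crossing $y_0,\dots,y_m$. Since $2r_{k+1}<r_k$, the piece of the chain from $y_j$ to $y_{j+1}$ is not the whole chain. By induction it costs at least $\frac14\pi_{k+1}(y_j)$. Summing over $j<m$ and using (P3) proves the claim.
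\end{proof}

\section{Upper semicontinuity of the conformal dimension}

We first check that $d'$ is the metric required by Theorem~\ref{thm-model}.

\begin{proof}[Proof of Theorem~\ref{thm-model}]
Take $\delta$ from Proposition~\ref{prop-weight}. The statement is trivial for a single point and is invariant under rescaling of $d$. So we may assume $\Diam(X)=1$ and use the objects of Section~\ref{sec-all}.

\medskip\noindent\textbf{Step 1:} \emph{$d'$ is quasisymmetrically equivalent to $d$.}

\noindent By (a) and $\pi_k\le\lambda^k$, the identity $(X,d)\to(X,d')$ is continuous, hence a homeomorphism by compactness. If the pair $x,y$ has level $k$, then (a), (b) and (P1) give
\[
\tfrac c4\,\pi_k(x)\le d'(x,y)\le4\pi_k(x).
\]
Let the pair $x,z$ have level $l$ and put $t=d(x,y)/d(x,z)$, so that $\eps^{k-l}<t/\eps$. Write $\lambda=\eps^\alpha$ and $c=\eps^\gamma$, with $\alpha,\gamma>0$. By (P1),
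\[
\frac{d'(x,y)}{d'(x,z)}\le\frac{16}c\cdot\frac{\pi_k(x)}{\pi_l(x)}\le\frac{16}c\max\{\lambda^{k-l},c^{k-l}\}\le\frac{16}c\max\{(t/\eps)^\alpha,(t/\eps)^\gamma\}.
\]

\medskip\noindent\textbf{Step 2:} \emph{there are a measure $\mu$ and a constant $C$ such that, for all $x$ and $k$,}
\begin{equation}\label{eq-mass}
C^{-1}\pi_k(x)^p\le\mu(\overline B(x,r_k))\le C\,\pi_k(x)^p .
\end{equation}
Let $\mu_i$ give mass $\pi_i(z)^p$ to each $z\in Z_i$. By (P4) these measures have the same total mass, so a subsequence converges weakly to a measure $\mu$. Also by (P4), for $i\ge k$ the descendants in $Z_i$ of a point $z\in Z_k$ have total $\mu_i$-mass $\pi_k(z)^p$. They lie within distance $r_k+r_{k+1}+\dots<2r_k$ of $z$.

Let $i>k$. The ball $\overline B(x,r_k)$ contains all descendants of a point $z\in Z_{k+1}$ with $d(x,z)<r_{k+1}$. Every point of $Z_i\cap B(x,2r_k)$ descends from a point of $Z_k\cap B(x,4r_k)$, and by Lemma~\ref{lem-count} there are at most $24^\beta$ of these. Hence (P1) and (P2) give
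\[
(c/4)^p\,\pi_k(x)^p\le\mu_i(\overline B(x,r_k))\le\mu_i(B(x,2r_k))\le24^\beta4^{4p}\,\pi_k(x)^p .
\]
Lower bounds on closed sets and upper bounds on open sets pass to weak limits, so \eqref{eq-mass} holds.

\medskip\noindent\textbf{Step 3:} \emph{$(X,d')$ is Ahlfors $p$-regular.}

\noindent Let $B'$ be the open $d'$-ball of centre $x$ and radius $R\le1$. Take the least $k$ with $\pi_k(x)<R/4$. Then $\pi_k(x)\ge cR/4$ by (P1), and $\overline B(x,r_k)\subseteq B'$ by (a). Next take the least $l\ge0$ with $\pi_{l+1}(x)<4R$. Then $\pi_l(x)<4R/c$ and $B'\subseteq\overline B(x,r_l)$. This inclusion is trivial if $l=0$, and otherwise it follows from (b), since $\pi_l(x)\ge4R$. By \eqref{eq-mass},
\[
C^{-1}(c/4)^pR^p\le\mu(B')\le C\,(4/c)^pR^p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $\CD(X_\infty,d_\infty)$ is finite, and we fix $p>\CD(X_\infty,d_\infty)$. Since the sequence converges, the diameters of the spaces $X_n$ are bounded by some $\Delta$. Put $L=\max\{\Delta,\,3L_0/\rho_0,\,L_0\rho_0\}\ge1$.

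For $x\in X_n$ and $0<r\le\Diam(X_n)$, the space $(B(x,3r),d_n/r)$ has an $L$-biLipschitz embedding $\Phi$ into $X_n$. If $3r\le\rho_0$, take the map of Definition~\ref{def-qss} with $\rho=3r$. Otherwise $1/L\le r\le L$, and we take the inclusion.

Let $\delta$ be given by Theorem~\ref{thm-model} for $Y=X_\infty$ and $p,L,a_0$. For large $n$, Gromov-Hausdorff convergence provides a map $h_n\colon X_n\to X_\infty$ that changes distances by at most $\delta$. The maps $h_n\circ\Phi$ are charts, so $X_n$ is $(L,\delta)$-modelled on $X_\infty$. Thus $\CD(X_n,d_n)\le p$ for all large $n$. Letting $p$ decrease to $\CD(X_\infty,d_\infty)$ ends the proof.
\end{proof}

The proof uses less than the theorem assumes. The requirement in Definition~\ref{def-qss} that the image of $\Phi$ contain a ball plays no role, and we never had to show that $X_\infty$ is uniformly perfect or quasi-selfsimilar. The regularity of $\theta$ entered only through Lemma~\ref{lem-regular}. Hence in both theorems the conformal dimension of $Y$, or of $X_\infty$, can be replaced by the infimum of the upper box dimensions of its quasisymmetrically equivalent metrics. For a single arcwise connected quasi-selfsimilar space, Eriksson-Bique \cite{EB24} proved that even the corresponding infimum of Hausdorff dimensions equals $\CD$.

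\end{document}
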